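# Temperature range and end-point behaviour of charmonium dissociation by kaons and η mesons in hadronic matter

Claude

*Autonomous unpublished manuscript*

## Abstract

The 27 kaon-charmonium and η-charmonium dissociation reactions of Ji, Shen and Xu have been calculated in the Born approximation at a few temperatures. Using the same quark potential, with the singular part of its spin-spin term regularised, we bound the temperature at which each reaction ends and derive how it ends.

The $\chi_c$, $D^*$ and $D_s^*$ mesons dissolve at $T/T_c$ in $(0.65,0.75)$, $(0.75,0.85)$ and $(0.8,0.9)$, respectively, and $\psi'$ is unbound at $0.8T_c$. Hence 86 of the 135 published in-medium cross sections involve a meson that the potential does not bind.

When an $S$-wave meson $X$ dissolves, the Born cross section vanishes like $(T_X-T)^n$, where $n=1$ or 2 counts the dissolving mesons. Assuming asymptotic completeness and no accidental threshold or embedded states, we show to all orders that such a reaction dies out continuously. The inclusive $J/\psi$ dissociation rate stays continuous and positive. The ratio of the pion-induced to the η-induced two-meson rate tends to zero at $T_{D^*}$ for every $J/\psi$ momentum, unless the strange channels vanish there identically.

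## 1. Introduction

Charmonium dissociation by light hadrons in vacuum has been treated with short-distance QCD [1], quark interchange [2–4] and meson exchange [5]. Meson amplitudes with kaons and η mesons have also been unitarised in coupled channels [6]. Cross sections of this kind remain an input to transport calculations [7].

For hadronic matter, Zhou and Xu [8] combined quark interchange with a potential fitted to lattice free energies [9] and obtained π- and ρ-induced cross sections. Ji, Shen and Xu [10] calculated 27 kaon- and η-induced reactions at $T/T_c=0$, 0.65, 0.75, 0.85, 0.9 and 0.95. They concluded that η mesons and pions dissociate a slow $J/\psi$ at comparable rates. The method was later applied to $K^*$ and φ mesons [11,12]. These calculations are of first order in the potential, and they treat all four mesons as bound up to $0.95T_c$.

A screened potential, however, loses its bound states one after another. With other potentials, $\psi'$ and $\chi_c$ were found to dissolve below $T_c$ [13,14]. Burau, Blaschke and Kalinovsky [15] described the dissolution of $D$ and $D^*$ by folding a vacuum cross section with model spectral functions.

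Several general facts about weak binding are also known. The approach of a two-body level to threshold was analysed in Ref. [16]. The production of a shallow state by a short-distance source is proportional to its binding momentum and is related to production in the continuum [17]. We know of no derivation of the corresponding behaviour for the four-body reactions of Ref. [10].

Our first objective is to find the temperatures at which the 27 reactions exist. Our second is to obtain the cross sections and rates at the ends of these ranges, in the Born approximation and then to all orders. For the latter we use the definition of cross sections due to Enss and Simon [18]. The work is analytic, and the numbers quoted are evaluations of closed expressions.

Section 2 gives the potential and the cross-section formulas. Section 3 contains the results and their derivations, and Section 4 is a summary. Two appendices supply the bounds on the potential and the binding inequalities.

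## 2. Cross-section formulas

We use GeV units and write $t=T/T_c$. For $q\bar q+c\bar c\to q\bar c+c\bar q$, with initial and final centre-of-mass momenta $\vec P$ and $\vec P'$, the Born cross section is

$$\sigma=\frac{1}{32\pi s}\frac{P'}{P}\int_0^\pi d\theta\,\sin\theta\,|\mathcal M|^2,\tag{1}$$

$$\mathcal M=4\sqrt{E_{q\bar q}E_{c\bar c}E_{q\bar c}E_{c\bar q}}\;\langle\psi_{q\bar c}\psi_{c\bar q}|\mathcal V|\psi_{q\bar q}\psi_{c\bar c}\rangle .$$

The prior form has $\mathcal V=W\equiv V_{q\bar c}+V_{c\bar q}+V_{qc}+V_{\bar q\bar c}$. In the post form, $V_{q\bar q}+V_{c\bar c}$ replaces the first two terms. As in Ref. [10], we average over spins and over the two forms. The $u\bar u$, $d\bar d$ and $s\bar s$ components of η count as separate projectiles with weights $1/6$, $1/6$ and $2/3$.

With colour generators $\vec F_a=\vec\lambda_a/2$, the potential of Refs. [8,10] is

$$V_{ab}=-\tfrac34\,\vec F_a\cdot\vec F_b\,\big[C-U(r)+4\,\vec s_a\cdot\vec s_b\,Z(r)\big],\tag{2}$$

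$$U=C(1-\tanh Ar)+\alpha\,\frac{v(\lambda r)}{r}e^{-0.6r},\qquad
Z=\frac{16\pi^2}{75m_am_b}\Big[\frac{d^3}{\pi^{3/2}}e^{-d^2r^2}+w(r)\Big].\tag{3}$$

Here $C=0.7(1.3-t^4)$, $A=1.5(0.75+0.25t^{10})^6$, $\alpha=8\pi/25$ and $\lambda=0.39016$. The masses are $m_u=m_d=0.32$, $m_s=0.5$ and $m_c=1.51$. With $\mu$ the reduced mass of the pair,

$$d^2=\frac{0.15^2}{2}\Big[1+\Big(\frac{4\mu}{m_a+m_b}\Big)^4\Big]+0.705^2(2\mu)^2 .$$

The function $v$ is

$$v(\lambda r)=\frac4\pi\int_0^\infty\frac{dQ}{Q}\,h(Q)\sin Qr,\qquad h=b_0\rho(Q^2)-\frac{\lambda^2}{Q^2}.\tag{4}$$

The Buchmüller–Tye coupling $\rho$ [19,20] obeys

$$\ln\frac{Q^2}{\lambda^2}=\ln\big(e^{1/b_0\rho}-1\big)-\frac{b_1}{b_0^2}E_1(l\rho),\tag{5}$$

where $E_1$ is the exponential integral and $l=24$. For four flavours, $b_0=25/3$ and $b_1=154/3$. Our bounds hold for every $l\ge24$, including Richardson's coupling [21], which has $l=\infty$.

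Ref. [10] has $w=-(4\pi r)^{-1}d^2v(\lambda r)/dr^2$. Its Fourier transform is $2h(Q)$, which equals 1 at $Q=0$ and falls only like $1/\ln Q$. In a Gaussian spin-singlet state of width $1/a$, this term gives an attraction of order $a^3/\ln a$, which overcomes the kinetic energy of order $a^2$. The Hamiltonian is then unbounded below, so $w$ must be regularised.

We allow any bounded, exponentially decreasing radial function that is independent of flavour and temperature and satisfies

$$w\ge0,\qquad \int d^3r\,w\le1.\tag{6}$$

This is our only change to the potential. For Richardson's coupling the original $w$ is positive, and cutting it off at any height satisfies Eq. (6). For finite $l$, Eq. (6) is a requirement on the regularisation: it must keep the usual sign of the hyperfine force. The binding of π, $K$ and η depends on $w$, and we assume that a projectile is bound whenever we discuss its cross section.

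To go beyond Eq. (1), note that $\sum_{a<b}\vec F_a\cdot\vec F_b=-8/3$ on four-body colour singlets. The constants in Eq. (2) therefore add up to the number $2C$. The nonrelativistic Hamiltonian $H(T)$ is thus a four-body Hamiltonian with exponentially decreasing pair forces. Moreover, $H(T)-H(T')$ is bounded, and its norm tends to zero as $T'\to T$.

A channel $f$ is a division of the constituents into bound clusters and single particles. Let $\Omega_f$ be its outgoing wave operator. Let $\phi$ be the product of the two initial meson wave functions, $\vec R$ their separation and $z=R_z$. Let $g_\tau(z)$ be a free one-dimensional packet at time $\tau$, whose momentum amplitude $\hat g(k)$ is smooth and compactly supported in $k>0$. Measuring energy from the initial threshold, the scattered wave and the exact cross sections are [18]

$$\Phi=-i\int_{-\infty}^{\infty}d\tau\,e^{iH\tau}\,W\phi\,g_\tau ,\qquad
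\bar\sigma_f\equiv\int dk\,|\hat g(k)|^2\sigma_f(k)=\|\Omega_f^\dagger\Phi\|^2 .\tag{7}$$

Finally, the dissociation rate of a charmonium of fixed momentum can be written as

$$\Gamma_f=n_{q\bar q}\langle v_{\rm rel}\sigma_f\rangle=\int_0^\infty dk\,k^3\,\omega(k,T)\,\sigma_f(k,T).\tag{8}$$

The weight $\omega$ comes from the Bose distribution of a massive projectile. It is positive, continuous and bounded, and it falls faster than any power of $k$, locally uniformly in $T$. We use no other property of $\omega$.

## 3. Reactions, results and discussions

### 3.1 Dissociation reactions and their temperature ranges

For $\Psi=J/\psi$, $\psi'$ and $\chi_c$, the 27 reactions are

$$K+\Psi\to\bar D^*D_s^+,\quad \bar DD_s^{*+},\quad \bar D^*D_s^{*+};$$

$$\eta+\Psi\to\bar D^*D,\quad \bar DD^*,\quad \bar D^*D^*,\quad D_s^{*-}D_s^+,\quad D_s^-D_s^{*+},\quad D_s^{*-}D_s^{*+}.$$

The total quark spin is 1 and is conserved by Eq. (2). Every two-meson final state therefore contains a spin triplet, at any order in the potential. The triplet bound states with orbital angular momentum $L$ are counted by the negative directions of

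$$\mathcal E_L[u]=\int_0^\infty dr\Big[u'^2+\frac{L(L+1)}{r^2}u^2-2\mu(U-Z)u^2\Big],\qquad u(0)=0.\tag{9}$$

As $T$ rises, $C$ decreases and $A$ increases. Thus $U$ decreases at every $r$, while $Z$ is unchanged. Each level $X$ is consequently bound below a dissolution temperature $T_X$ and absent above it.

**Result 1.** *For every $w$ allowed in Section 2,*

$$0.65<\frac{T_{\chi_c}}{T_c}<0.75,\qquad 0.75<\frac{T_{D^*}}{T_c}<0.85,\qquad 0.8<\frac{T_{D_s^*}}{T_c}<0.9 .\tag{10}$$

*In addition, $T_{D^*}<T_{D_s^*}$, the $\psi'$ is unbound for $T\ge0.8T_c$, and $J/\psi$ is bound for $T\le0.9T_c$.*

The numerical inequalities are proved in Appendix B. Those that exclude binding use only $w\ge0$, so they do not depend on any cutoff.

To prove the ordering, take the zero-energy $D^*$ solution $u_0$ at $T_{D^*}$, constructed in Section 3.2. It tends to a constant at infinity. Such a function is an admissible trial function, because it can be cut off linearly at large $r$ at arbitrarily small cost. Put

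$$N=\int u_0'^2\,dr,\qquad N_w=\frac{32\pi^2}{75(m_u+m_c)}\int wu_0^2\,dr .$$

Since $\mathcal E_0[u_0]=0$ for $D^*$, we have $2\mu_{D^*}\int Uu_0^2\,dr\ge N+N_w$.

Now use $u_0$ as a trial function for $D_s^*$. Its $w$ term is at most $N_w$, since $m_s>m_u$. Write the Gaussian part of $Z$ as $Z_0e^{-d^2r^2}$. Because $u_0^2\le rN$, this part contributes at most $\mu Z_0N/d^2<0.103N$. As $\mu_{D_s^*}/\mu_{D^*}>1.42$,

$$\mathcal E_0^{D_s^*}[u_0]\le1.103N+N_w-1.42(N+N_w)<0 .$$

Hence $D_s^*$ is still bound at $T_{D^*}$ and slightly above it.

Spin singlets have $-3Z$ in place of $Z$. The $D$ and $D_s$ mesons therefore outlive $D^*$ and $D_s^*$, respectively. Table 1 gives the consequences for the reactions.

**Table 1.** Reactions excluded by Result 1 at the in-medium temperatures of Ref. [10].

| $T/T_c$ | Mesons shown to be unbound | Reactions excluded |
|---|---|---|
| 0.65 | none | 0 |
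| 0.75 | $\chi_c$ | 9 |
| 0.85 | $\chi_c,\ \psi',\ D^*$ | 23 |
| 0.9 | $\chi_c,\ \psi',\ D^*,\ D_s^*$ | 27 |
| 0.95 | $\chi_c,\ \psi',\ D^*,\ D_s^*$ | 27 |

In total, 86 of the 135 cases are excluded. At $0.85T_c$ only $KJ/\psi\to\bar DD_s^{*+}$ and the three strange channels of $\eta J/\psi$ can remain. The rise of the $KJ/\psi$ peaks between $0.9T_c$ and $0.95T_c$ reported in Ref. [10] lies outside the range of those reactions. The same restrictions apply to every reaction of Refs. [8,11,12] that contains one of these four mesons.

The published masses give an independent check. Subtract the plateau $C$ from the parametrisations in Eqs. (5), (8) and (10) of Ref. [8]. At each of $t=0.85$, 0.9 and 0.95 one finds

$$m_{\psi'}-C=2.61\ {\rm GeV},\qquad m_{D^*}-C=1.21\ {\rm GeV},$$

although $C$ falls by 0.20 GeV over this range. Likewise $m_{D_s^*}-C=1.40$ GeV at both $t=0.9$ and 0.95. Up to constant offsets, which do not affect binding, these masses follow the continuum edge.

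### 3.2 Born cross sections near a dissolution temperature

Consider a reaction that ends at $T_X>0$, where $X$ is $\psi'$, $D^*$ or $D_s^*$. We suppose that its other mesons are still bound at $T_X$. Let $n$ be the number of mesons in the reaction that are $X$ or its antiparticle.

Let $\kappa^2/2\mu$ be the binding energy of $X$. Let $u_0$ be its zero-energy radial solution at $T_X$, normalised by $u_0(\infty)=1$.

**Result 2.** *As $T\uparrow T_X$, at fixed $\sqrt s$ above the initial and final thresholds,*

$$\sigma(\sqrt s,T)=\big[\gamma_X(T_X-T)\big]^n\big[\hat\sigma(\sqrt s)+o(1)\big],\tag{11}$$

$$\gamma_X=-2\mu\int_0^\infty dr\,u_0^2\,\frac{\partial U}{\partial T}\Big|_{T_X}>0 .$$

*The coefficient $\hat\sigma$ is finite. It is given by Eq. (1) at $T_X$, with the spatial wave function of each dissolving meson replaced by $u_0/(\sqrt{2\pi}\,r)$. The Born rate obeys the same law, with $\hat\sigma$ inserted in Eq. (8).*

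The meson masses used in the kinematics may be any positive continuous functions of $T$. The result therefore covers the prescription of Ref. [10].

To derive it, write $\mathcal U_T=2\mu(U-Z)$ and normalise the bound state by $u_T\sim e^{-\kappa r}$. Then

$$u_T(r)=e^{-\kappa r}-\int_r^\infty dr'\,\frac{\sinh\kappa(r'-r)}{\kappa}\,\mathcal U_T(r')\,u_T(r').$$

The function $r\,\mathcal U_T$ is bounded and decreases exponentially. The iteration of this equation therefore converges uniformly for small $\kappa$ and $T$ near $T_X$. Since $\kappa\to0$ at $T_X$, it follows that $u_T\to u_0$ pointwise, that $u_0(0)=0$, and that $u_T-e^{-\kappa r}$ decreases exponentially, uniformly in $T$. Regularity at the origin gives $|u_T|\le c\min(r,1)$, where $c$ denotes a constant independent of $T$. In particular,

$$2\kappa\int u_T^2\,dr\to1,\qquad \kappa\int u_0u_T\,dr\to1 .$$

The Wronskian identity for $u_0$ and $u_T$ reads

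$$\kappa^2\int u_0u_T\,dr=\int(\mathcal U_T-\mathcal U_{T_X})\,u_0u_T\,dr .$$

It gives $\kappa=\gamma_X(T_X-T)[1+o(1)]$, the threshold law of Ref. [16]. The normalised wave function $\phi_X$ therefore satisfies

$$\frac{\phi_X(r)}{\sqrt\kappa}\to\frac{u_0(r)}{\sqrt{2\pi}\,r},\qquad |\phi_X(r)|\le c\sqrt\kappa,\qquad |\tilde\phi_X(p)|\le\frac{c\sqrt\kappa}{p^2}.\tag{12}$$

The last bound follows from $(p^2+\kappa^2)\tilde\phi_X=\widetilde{\mathcal U_T\phi_X}$, where the tilde denotes the Fourier transform.

It remains to take the limit of $\mathcal M/\kappa^{n/2}$ under the integral. The constant $C$ cancels in both forms, because two colour factors are $-4/9$ and two are $+4/9$. The remaining potentials are integrable. There are three cases.

1. **$n=1$.** The internal coordinates of the three other mesons form a complete set of relative coordinates. Their wave functions are bounded and decrease exponentially, so dominated convergence applies.

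2. **$n=2$, with a potential joining the two initial mesons.** The two initial wave functions and this potential localise all three relative coordinates. The same argument applies.

3. **$n=2$, with the post terms $V_{q\bar q}$ or $V_{c\bar c}$.** Here $m_q=m_{\bar q}$. In momentum space each term is the integral of a bounded function times $\tilde\phi_X(\vec p)\,\tilde\phi_X(\vec P-\vec p)$. After division by $\kappa$, it is dominated by a constant times $p^{-2}|\vec P-\vec p|^{-2}$, whose integral is $\pi^3/P$.

This proves Eq. (11). The same estimates bound $\sigma/\kappa^n$ by $(P^{-1}+P^{-3})$ times a polynomial in $\sqrt s$. That bound is integrable in Eq. (8), which proves the statement about rates.

The radius of $X$ grows like $1/\kappa$. Near $T_{\psi'}$, the two-meson cross sections of $\psi'$ therefore fall at least as fast as the inverse of its radius. This is opposite to geometric scaling with the squared radius.

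The $\chi_c$ is different. Its zero-energy radial function falls like $1/r$ and is normalisable, so its wave function acquires no factor $\sqrt\kappa$.

### 3.3 Cross sections and rates to all orders

We make two assumptions about the four-body Hamiltonian at the single temperature $T_X$.

**(a)** The outgoing channel states span the scattering states. This asymptotic completeness is the usual basis of S-matrix unitarity. It is a theorem for scalar short-range forces [22], and we assume it for the colour- and spin-dependent forces of Eq. (2).

**(b)** Every bound state of two or three constituents at $T_X$ is an isolated level among the states with its quantum numbers. This excludes accidental threshold and embedded states. The function $u_0$ is not normalisable and does not violate (b).

Define the inclusive dissociation cross section $\sigma_{\rm dis}$ as the sum over all channels that contain no colour-singlet $c\bar c$ bound state.

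**Result 3.** *Under (a) and (b), the following hold to all orders in the potential.*

*(i) For each reaction considered in Section 3.2, the energy-averaged cross section and the rate tend to zero as $T\uparrow T_X$.*

*(ii) For a reaction whose four mesons are bound at $T_X$, both quantities are continuous at $T_X$.*

*(iii) The inclusive rate of $J/\psi$ dissociation by π, $K$ or η is continuous and strictly positive at $T_{D^*}$ and at $T_{D_s^*}$.*

*Continuity of the scattered wave.* Suppose first that both initial mesons are bound at $T_X$. The norm of $W\phi$ over the internal coordinates is then bounded and decreases exponentially in $R$, uniformly near $T_X$. Two integrations by parts in $k$ give

$$|g_\tau(z)|\le c\,\frac{(1+|z|)^2}{(1+|\tau|)^2}.\tag{13}$$

The integrand of Eq. (7) thus has norm at most $c(1+|\tau|)^{-2}$. It is continuous in $T$ at fixed $\tau$, so $\Phi(T)$ is continuous in norm.

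*Distribution among channels.* Let $\mathcal F$ be the set of channels at $T_X$. By (b), each persists in a neighbourhood of $T_X$. Its cluster wave functions are continuous in $T$ and decrease exponentially, uniformly in $T$ [23].

For smooth packets with nonzero relative velocities, the time integral that represents $\Omega_f$ (Cook's integral) then converges uniformly in $T$. Hence $\Omega_f(T)$ is strongly continuous, and $\Omega_f^\dagger\Phi$ is weakly continuous. This implies

$$\liminf_{T\to T_X}\bar\sigma_f(T)\ge\bar\sigma_f(T_X),\qquad f\in\mathcal F.\tag{14}$$

On the other hand, orthogonality of different channels and assumption (a) give

$$\sum_{\text{all }f}\bar\sigma_f(T)\le\|\Phi(T)\|^2\longrightarrow\|\Phi(T_X)\|^2=\sum_{f\in\mathcal F}\bar\sigma_f(T_X).\tag{15}$$

Apply Eq. (14) to a finite subset of $\mathcal F$ that carries all but an arbitrarily small part of the last sum. Equation (15) then forces

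$$\sum_{f\in\mathcal F}\big|\bar\sigma_f(T)-\bar\sigma_f(T_X)\big|+\sum_{f\notin\mathcal F}\bar\sigma_f(T)\longrightarrow0 ,\tag{16}$$

where a channel that does not exist at $T$ has $\bar\sigma_f(T)=0$. Channels containing $X$ are not in $\mathcal F$, so their cross sections vanish in the limit. Every sum over persisting channels is continuous.

*Thermal averages.* Choose $\hat g=1$ on $[1,2]$ and use the packet with amplitude $\epsilon^{-1/2}\hat g(k/\epsilon)$. In coordinate space it is $\epsilon^{1/2}g_{\epsilon^2\tau}(\epsilon z)$. Equation (13) gives $\|\Phi\|\le c\,\epsilon^{-3/2}(1+\epsilon)^2$, and therefore

$$\int_\epsilon^{2\epsilon}dk\,k^3\sum_f\sigma_f(k,T)\le c\,\epsilon(1+\epsilon)^4 .\tag{17}$$

Summing over dyadic intervals shows that both ends of the integral (8) are uniformly small. The remaining part of the weight $k^3\omega$ can be approximated uniformly by functions $|\hat g|^2$, with the error controlled by Eq. (17). Equation (16) therefore holds for the rates as well.

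*A dissolving initial meson.* For $X=\psi'$, apply the argument to the reverse reaction, which starts from two bound charmed mesons with momentum $k'$. Time reversal gives $k^2\sigma(k)\propto k'^2\sigma_{\rm rev}(k')$, and energy conservation gives $k\,dk\propto k'dk'$.

Equation (8) becomes an integral of $k'^3\sigma_{\rm rev}$ with a bounded, rapidly decreasing weight. It tends to zero by Eqs. (16) and (17). Since $\omega>0$, so does every energy average. This completes (i), (ii) and the continuity in (iii).

*Positivity.* Normalise $g$ to one, replace it by $e^{ik_0z}g$, and let $v_0$ be the relative velocity belonging to $k_0$. A Galilean boost and the substitution $\zeta=v_0\tau$ give

$$v_0e^{-ik_0z}\Phi=-i\int d\zeta\,e^{i(p_z+H/v_0)\zeta}\,W\phi\,g_{\zeta/v_0}(z-\zeta).$$

The packet in this integral obeys Eq. (13) with $\zeta$ in place of $\tau$, uniformly for $v_0\ge1$. As $v_0\to\infty$, dominated convergence gives the limit

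$$\chi=-i\,g(z)\int d\zeta\,W(\vec R+\zeta\hat z)\,\phi .$$

In $\chi$ both initial pairs are colour octets, a property conserved by $H-W$. By completeness of two-body scattering, $\chi$ can be approximated by outgoing states of $H-W$, built from smooth packets in channels without a charmonium.

After the boost, these states differ by $o(1)$ from the corresponding outgoing states of $H$. Indeed, Cook's integral beyond a large fixed time is small uniformly in large $k_0$. Before that time the effect of $W$ disappears, because $W(\vec R+v_0\tau\hat z)\to0$ for each $\tau>0$. Thus $v_0^2\bar\sigma_{\rm dis}\to\|\chi\|^2$.

The spin-spin part of $\chi$ has the light pair in spin 1, so it is orthogonal to the spin-independent part. Keeping only the latter and using $\langle(\vec F_q\cdot\vec F_c)^2\rangle=2/9$, we obtain

$$\lim_{v_0\to\infty}v_0^2\,\bar\sigma_{\rm dis}\ge\frac1{4\pi}\int_0^\infty dQ\,Q\,\tilde U(Q)^2\,[1-F_{q\bar q}(Q)]\,[1-F_{c\bar c}(Q)]>0.\tag{18}$$

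Here $F_i(Q)=\int d^3r\,|\phi_i|^2e^{i\vec Q\cdot\vec r}$, which is less than 1 for $Q>0$. Since $\omega$ is positive at all momenta, the inclusive rate is positive. This proves (iii).

The integral in Eq. (18) has the familiar two-gluon-exchange form [24]. High-energy limits of $N$-body cross sections are treated in Ref. [25]. We use the limit only to prove positivity, and it does not estimate the size of the thermal rate.

### 3.4 Comparison of η mesons, kaons and pions

Let $\Gamma_\eta$ and $\Gamma_K$ be the sums of the rates of the listed two-meson reactions of $J/\psi$. Let $\Gamma_\pi$ be the corresponding sum for $\pi J/\psi\to\bar D^*D$, $\bar DD^*$ and $\bar D^*D^*$.

Every pion channel contains $D^*$ or $\bar D^*$. The three strange η channels do not, and by Result 1 their final mesons are bound at $T_{D^*}$. Results 1–3 therefore give the following statement.

**Result 4.** *For $T_{D^*}\le T<T_{D_s^*}$, a nonempty interval, $\Gamma_\pi=0$ while the strange channels of $\eta+J/\psi$ still exist. Assume (a) and (b), and that these channels do not all vanish identically in energy at $T_{D^*}$. Then, to all orders and for every $J/\psi$ momentum,*

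$$\frac{\Gamma_\pi}{\Gamma_\eta}\to0\qquad(T\uparrow T_{D^*}).\tag{19}$$

*In the Born approximation, with the same nonvanishing condition but without (a) and (b), the ratio is $O(T_{D^*}-T)$. The same limits hold for $\Gamma_\pi/\Gamma_K$ if $KJ/\psi\to\bar DD_s^{*+}$ does not vanish identically.*

Ref. [10] compared η and π only in their common final states. It found a ratio of η to π rates above 1 in four cases, each below some $J/\psi$ momentum. Three of those cases lie at $0.85T_c$ or $0.9T_c$, where $D^*$ is unbound. The conclusion that η mesons matter nevertheless holds in a stronger form: near $T_{D^*}$ they dominate pions in two-meson production at every momentum, through their $s\bar s$ component.

This comparison does not extend to inclusive dissociation. By Result 3(iii), pions still break up $J/\psi$ at $T_{D^*}$, and the share of the two-meson channels in their rate tends to zero. The same happens for kaons and η mesons by $T_{D_s^*}$. Rates built only from two-meson reactions, as in Refs. [10,11], therefore miss the leading contribution near these temperatures.

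## 4. Summary

We have bounded the temperature ranges of the 27 kaon- and η-induced charmonium dissociation reactions in the regularised potential of Refs. [8,10]. At most four survive at $0.85T_c$, and none survives at $0.9T_c$.

At the dissolution of an $S$-wave meson, the Born cross sections carry one or two factors of $T_X-T$, with explicit coefficients. Under assumptions (a) and (b), the reactions die out continuously to all orders, while the inclusive $J/\psi$ rate stays continuous and positive. Since $D_s^*$ outlives $D^*$, kaons and η mesons dominate pions in two-meson dissociation near $T_{D^*}$, provided their surviving amplitudes are not identically zero.

We have not calculated new cross-section curves or the magnitude of the inclusive rate. For $T_{\psi'}$ we have only an upper bound. The dissolution temperatures are properties of this potential, in which unbound constituents have finite energy, and are not predictions of QCD itself. The derivations of Results 2 and 3 do not use its parameter values, and they apply to other exponentially screened potentials of the form (2) with a similarly smooth, monotone temperature dependence.

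## Appendix A. Bounds on the function $v$

For Richardson's coupling [21],

$$v_R(x)=1-\int_1^\infty e^{-px}\,d\nu(p),\qquad d\nu=\frac{4\,dp}{p\,[\ln^2(p^2-1)+\pi^2]}.$$

Set $p^2=1+e^\theta$ and combine $\theta$ with $-\theta$. On $\theta>0$, the measures $d\nu$ and $p^2d\nu$ become $2\,d\theta/(\theta^2+\pi^2)$ and $4\cosh\theta\,d\theta/(\theta^2+\pi^2)$. In particular, $\nu$ has total mass 1.

Since $\cosh\theta$ increases and $1/(\theta^2+\pi^2)$ decreases, on a block $a\le|\theta|\le b$ we have

$$\langle p^2\rangle\le\frac{2(\sinh b-\sinh a)}{b-a}.$$

The blocks with end points $0,\ \pi/\sqrt3,\ \pi,\ \sqrt3\pi$ have masses $1/3$, $1/6$ and $1/6$. Their values of $\lambda\langle p^2\rangle^{1/2}$ are below 0.71, 1.41 and 3.71. Jensen's inequality gives

$$v_R(\lambda r)\le1-\tfrac13e^{-0.71r}-\tfrac16e^{-1.41r}-\tfrac16e^{-3.71r}.$$

The region $\theta>\pi$ has $p>4.9$ and mass at least $1/[2(1+e^{-\pi})]>0.47$. Hence

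$$v_R(\lambda r)\ge1-0.53e^{-0.39r}-0.47e^{-1.9r}.$$

For finite $l$, put $\xi=\ln(Q^2/\lambda^2)$, $y(\xi)=1/\ln(1+e^\xi)$ and $\Delta=(b_1/b_0^2)E_1(l\rho)$. Equation (5) says that $b_0\rho=y(\xi+\Delta)$. Because $b_1/b_0^2<1$, the coupling $\rho$ decreases with $\xi$, and so $\Delta$ increases.

The difference $\delta=h_R-h=y(\xi)-y(\xi+\Delta)$ is nonnegative and vanishes at $Q=0$ and $Q=\infty$. Now $-y'=y^2(1-e^{-1/y})$ increases with $y$ and is at most $y^2$. Therefore $d\delta\le(b_0\rho)^2d\Delta$, and the total increase of $\delta$ is at most

$$b_1\int_0^\infty d\rho\,\rho\,e^{-l\rho}=\frac{b_1}{l^2}<0.0892 .$$

Write $\delta$ as an integral of the indicator functions of its level sets. The number of intervals in a level set, integrated over the level, equals this total increase. Each interval contributes a difference of two sine integrals to $\int dQ\,\delta\sin(Qr)/Q$. Such a difference lies between ${\rm Si}(2\pi)-{\rm Si}(\pi)>-0.4338$ and ${\rm Si}(\pi)<1.852$. Thus

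$$-0.211\le v-v_R\le0.0493 .$$

Combining the estimates, and using $1<\alpha<1.0054$, we obtain

$$\alpha\,v(\lambda r)e^{-0.6r}\le Y(r)\equiv\sum_jc_je^{-e_jr},\qquad v(\lambda r)e^{-0.6r}\ge\sum_jc_j'e^{-e_j'r},\tag{A1}$$

with

$$c_j=\big(1.055,\,-\tfrac13,\,-\tfrac16,\,-\tfrac16\big),\qquad e_j=(0.6,\ 1.31,\ 2.01,\ 4.31),$$

$$c_j'=(0.789,\,-0.53,\,-0.47),\qquad e_j'=(0.6,\ 0.99,\ 2.5).$$

## Appendix B. Binding inequalities

Put $G=C/A^2$ and $\bar U=C(1-\tanh Ar)+Y/r$, so that $U\le\bar U$. The values of $2\mu$ are 0.52809 for $D^*$, 0.75124 for $D_s^*$ and 1.51 for charmonium.

**Table 2.** Parameters of the potential.

| $t$ | 0.65 | 0.75 | 0.8 | 0.85 | 0.9 |
|---|---|---|---|---|---|
| $C$ | 0.78505 | 0.68852 | 0.62328 | 0.54460 | 0.45073 |
| $A$ | 0.27424 | 0.29848 | 0.32968 | 0.39092 | 0.51638 |
| $G$ | 10.439 | 7.7282 | 5.7345 | 3.5637 | 1.6903 |

We use the series $1-\tanh x=2\sum_{n\ge1}(-1)^{n-1}e^{-2nx}$. Its odd partial sums are upper bounds and its even partial sums are lower bounds. It gives

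$$\int_0^\infty x(1-\tanh x)\,dx=\frac{\pi^2}{24},\qquad
\int_0^\infty x^3(1-\tanh x)^2dx=\frac32\sum_{n\ge2}(-1)^n\frac{n-1}{n^4}<0.06824 .$$

From Eq. (A1),

$$\int Y\,dr=\sum_j\frac{c_j}{e_j}<1.3823,\qquad \int rY^2dr=\sum_{i,j}\frac{c_ic_j}{(e_i+e_j)^2}<0.5473 .$$

The criterion of Glaser, Martin, Grosse and Thirring [26] concerns the operator $-d^2/dr^2+L(L+1)/r^2-\mathcal U$ with $\mathcal U\ge0$. It states that there is no bound state if, for some $p>1$,

$$\frac{(p-1)^{p-1}\,\Gamma(2p)}{(2L+1)^{2p-1}\,p^p\,\Gamma(p)^2}\int_0^\infty\frac{dr}{r}\,(r^2\mathcal U)^p<1.\tag{B1}$$

**No $\chi_c$ at $t=0.75$.** Take $L=1$, $p=2$ and $\mathcal U=2\mu\bar U$. By the triangle inequality, the left side of Eq. (B1) is at most

$$\frac{1.51^2}{18}\,(0.2613\,G+0.740)^2<0.97 .$$

**No $D^*$ at $t=0.85$ and no $D_s^*$ at $t=0.9$.** Take $\mathcal U=2\mu(\bar U-Z_0e^{-d^2r^2})$. This is positive, since $Y\ge0.388e^{-0.6r}$ and $Z_0\,re^{0.6r-d^2r^2}<0.22$ for both mesons. For $L=0$ and $p=3/2$, the Cauchy–Schwarz inequality shows that Eq. (B1) holds if

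$$\Lambda\equiv\frac{256}{27\pi^2}(2\mu)^3I_1I_2<1,\qquad I_m=\int_0^\infty dr\,r^{2m-1}\big(\bar U-Z_0e^{-d^2r^2}\big)^m .$$

The integrals above give

$$I_1\le\frac{\pi^2}{24}G+1.3823-\frac{Z_0}{2d^2},$$

$$\int r^3\bar U^2dr\le B\equiv0.06824\,G^2+0.5473+8C\sum_{n=1}^5(-1)^{n-1}\sum_j\frac{c_j}{(2nA+e_j)^3}.$$

The function $\bar U$ is convex. Indeed, $1-\tanh Ar$ is convex, and $Y/r$ is a positive combination of the convex functions $e^{-0.6r}/r$ and $(e^{-0.6r}-e^{-e_jr})/r$. Jensen's inequality with weight $r^3e^{-d^2r^2}$ then gives

$$I_2\le B-\frac{Z_0}{d^4}\,\bar U(\bar r)+\frac{Z_0^2}{8d^4},\qquad \bar r=\frac{3\sqrt\pi}{4d}.$$

Table 3 shows that $\Lambda<1$ in both cases.

**Table 3.** Quantities in the criterion. The last four columns are upper bounds.

| Meson | $t$ | $d^2$ | $Z_0$ | $\bar U(\bar r)$ | $B$ | $I_1$ | $I_2$ | $\Lambda$ |
|---|---|---|---|---|---|---|---|---|
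| $D^*$ | 0.85 | 0.15111 | 0.04597 | 0.1088 | 2.695 | 2.696 | 2.488 | 0.95 |
| $D_s^*$ | 0.9 | 0.29527 | 0.08035 | 0.1601 | 1.383 | 1.942 | 1.245 | 0.99 |

**No $\psi'$ at $t=0.8$.** The function $Cr(1-\tanh Ar)$ is below 0.448 for $r\le1.1$ and below 0.527 everywhere. The function $Y$ has a single maximum, near $r=0.45$, which is below 0.53. For $r\ge1.1$ we have $Y<0.447$. Hence $2\mu\bar U<1.48/r$ for all $r$.

The zero-energy solution for the comparison potential $1.48/r$ is $\sqrt r\,J_1(2\sqrt{1.48r})$. It is positive for $0<r\le r_0=2.47$. For $r\ge r_0$,

$$2\mu\bar U\le1.51\Big[2Ce^{-2Ar}+\frac{1.055}{r_0}e^{-0.6r}\Big]\le0.517\,e^{-0.6(r-r_0)}.$$

The zero-energy solution for the last potential is $J_0\big(x_0e^{-0.3(r-r_0)}\big)$, with $x_0=\sqrt{0.517}/0.3<2.40$. This is also positive.

By Sturm comparison on the two intervals, $\mathcal E_0[u]\ge0$ whenever $u(r_0)=0$. That is one linear condition, so there is at most one $S$-wave triplet bound state of $c\bar c$.

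**Binding of $D^*$, $D_s^*$ and $J/\psi$.** Equation (6) implies

$$2\mu\int r^2Z\,dr\le\frac{16\pi}{75(m_a+m_b)}.\tag{B2}$$

Take $u=1-e^{-Ar}$. Using $u\le Ar$ and $\int_0^\infty(1-\tanh x)(1-e^{-x})^2dx=\pi-3$, we find

$$\frac{2\mathcal E_0}{A}\le1-2\mu\Big[2(\pi-3)G+\frac{2\alpha}{A}\sum_jc_j'\ln\frac{(e_j'+A)^2}{e_j'(e_j'+2A)}\Big]+\frac{32\pi A}{75(m_a+m_b)}.$$

The right side is negative in each of the following cases:

- For $D^*$ at $t=0.75$, it is below $1-1.360+0.219$.
- For $D_s^*$ at $t=0.8$, it is below $1-1.519+0.220$.
- For $J/\psi$ at $t=0.9$, it is below $1-1.367+0.230$.

**Binding of $\chi_c$ at $t=0.65$.** Take $u=r^2e^{-ar}$ with $a=3A/2$. Bounding $u^2/r^2$ by its maximum and using Eq. (B2) for the spin-spin term gives

$$\frac{\mathcal E_1}{a^2\int u^2dr}\le1-2\mu\Big[\frac{8G}{9}\sum_{n=1}^4(-1)^{n-1}\Big(\frac3{3+2n}\Big)^5+\frac{\alpha}{2a}\sum_jc_j'\Big(\frac{2a}{2a+e_j'}\Big)^4\Big]+0.061\,\frac a{m_c}.$$

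The right side is below $1-1.041+0.017<0$. This completes the proof of Result 1.
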